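\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{\mathsf{E}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\RAF}{R_{\mathrm{AF}}}
\newcommand{\YL}{Y_{\mathrm{L}}}

\title{Capacity of the Gaussian Diamond Network\\ with Many Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian diamond network a source reaches its destination through $N$ parallel relays. For the symmetric network, capacity has been known to within $1.8$ bits and a factor of $14$. This paper determines it asymptotically. With source power $P$ and total relay power $Q$, the ratio of the capacity to the rate of \emph{bursty amplify-and-forward} tends to one whenever $N$ and $NQ/P$ tend to infinity. (For $NQ/P\le1$, decode-and-forward is optimal.) This gives an explicit limiting capacity, which can lie strictly below the cutset bound. The minimum energy per bit is $(3.445\ldots+o(1))/\sqrt N$. The converse allows arbitrary relay mappings and block lengths. It applies Hoeffding's projection inequality to nested groups of relays, shows that the inequality is nearly tight at some level, and deduces that only the linear part of the relay mappings conveys information. The remaining nonconvex problem is solved by Lagrange duality.
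\end{abstract}

\section{Introduction}
Relays that cannot decode a message can still help to deliver it, because their signals add coherently at the destination while their noises do not. The simplest model of this effect is the Gaussian diamond (or parallel relay) network of Schein and Gallager~\cite{SG,Schein}. A source broadcasts to $N$ relays, which transmit to the destination over a multiple access channel. The capacity is unknown even for $N=2$.

Much of the later work concerns large $N$. Gastpar and Vetterli~\cite{GV} showed that amplify-and-forward approaches the cutset bound when the number of relays and their total power both grow. Dana and Hassibi~\cite{DH} showed that it reduces the energy per bit by a factor of order $\sqrt N$. Niesen and Diggavi~\cite{ND}, in the work closest to ours, proved that Schein's bursty version of the scheme is within $1.8$ bits and a factor of $14$ of the capacity of every symmetric network. For unequal gains, Chern and \"Ozg\"ur~\cite{CO} obtained a gap of order $\log N$. The converses in \cite{GV,ND,CO} are cutset bounds. They leave open whether nonlinear processing of long blocks beats amplification in a large network whose relays are short of power. Gastpar~\cite{Gastpar} proved that amplification is optimal for estimating a Gaussian source from such a network. His argument needs the Gaussian source, whereas here the relays observe a codeword whose structure they may exploit.

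We show that in large networks nonlinear processing gains nothing to first order. The capacity exceeds the bursty amplify-and-forward rate by at most an arbitrarily small fraction, plus a constant multiple of the signal-to-noise ratio (SNR) of one relay. To our knowledge, the asymptotic capacity was not previously known in any regime where the cutset bound is loose.

A related problem arises in the work of Ardestanizadeh, Wigger, Kim, and Javidi~\cite{AWKJ} on the $N$-sender Gaussian multiple access channel with feedback, completed for nonlinear codes in~\cite{SGK}. There, too, the cutset bound credits the senders with more cooperation than they can establish. Those authors replaced the functional structure of the code by the dependence balance condition~\cite{HW,KG}, and reduced the resulting problem to two scalar variables by Lagrange duality. They also observed that linear mappings maximize correlation given common Gaussian side information. We treat the relays as the $N$ senders, independent given the source codeword, and our proof has loose analogues of these three ingredients. The new step is to exploit \emph{near equality} in Hoeffding's projection inequality, a quadratic counterpart of the balance condition, with constants that do not depend on the block length.

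Three ideas are borrowed. Auxiliary channel outputs were used for diamond channels in~\cite{KLC,SK} and together with dependence balance in~\cite{GK}. The principle that a nearly additive function of a sum is nearly linear underlies information-theoretic proofs of the central limit theorem~\cite{Barron,JB}. Reverse hypercontractivity was applied to relay channels by Liu and \"Ozg\"ur~\cite{LO}.

Section~\ref{setup} gives the model and the result. The converse occupies Section~\ref{converse}, and Section~\ref{achiev} recalls the coding scheme. Section~\ref{discussion} treats the energy per bit under unequal gains and lists what remains open.

Logarithms are natural and rates are in nats. A prime denotes transposition, $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\|\xi\|:=(\E|\xi|^2)^{1/2}$ for a random vector or matrix $\xi$. For a set $S$ of relays, $\#S$ is its size, and a subscript $S$ denotes summation, as in $V_S:=\sum_{j\in S}V_j$.

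\section{Problem Setup and the Main Result}\label{setup}
Over a block of length $n$ the source sends $X\in\Real^n$. Relay $j\in\{1,\ldots,N\}$ receives $Y_j$ and sends $X_j$, and the destination receives $Y$, where
\[
Y_j=X+Z_j,\qquad Y=\sum_{j=1}^N X_j+Z.
\]
The noise vectors $Z,Z_1,\ldots,Z_N$ are i.i.d.\ $\Nor(0,I)$ and independent of the message. A code of rate $R$ consists of
\begin{enumerate}
\item an encoder that maps a message, uniform over $\lceil e^{nR}\rceil$ values, to $X$;
\item measurable relay mappings $f_j:\Real^n\to\Real^n$, with $X_j=f_j(Y_j)$; and
\item a decoder that estimates the message from $Y$.
\end{enumerate}
With $v_j:=\|X_j\|^2$, the power constraints are
\[
\|X\|^2\le nP,\qquad \sum_{j=1}^N v_j\le nQ .
\]
The capacity $C(N,P,Q)$ is the supremum of the rates at which the error probability can be made to vanish as $n\to\infty$. A channel gain common to all links of a hop can be absorbed in $P$ or $Q$. We let the relays act noncausally and pool their power. The scheme in Section~\ref{achiev} does neither, so the results also hold for causal relays of power $Q/N$ each.

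The rate of bursty amplify-and-forward is
\begin{equation}\label{raf}
\RAF(N,P,Q):=\max_{0<\delta\le1}\frac\delta2\log\Bigl(1+\frac{NPQ}{\delta(\delta+P+Q)}\Bigr).
\end{equation}
We write $H:=NP$ for the combined SNR of the first hop, and define
\[
r(x,y):=\frac12\log\Bigl(1+\frac{xy}{1+y}\Bigr),\qquad
R^*(H,Q):=\max_{0<\delta\le1}\delta\, r\Bigl(\frac H\delta,\frac Q\delta\Bigr).
\]

\begin{thm}\label{main}
For every $\epsilon>0$ there is a constant $K(\epsilon)$ such that, for all $N\ge1$ and $P,Q>0$,
\[
R^*(NP,Q)-\frac P2\le\RAF(N,P,Q)\le C(N,P,Q)\le(1+\epsilon)R^*(NP,Q)+K(\epsilon)P .
\]
\end{thm}

The last inequality is proved in Section~\ref{converse} and the first two in Section~\ref{achiev}. The terms proportional to $P$ are negligible once a single relay can learn only a vanishing fraction of the message. Appendix~\ref{appcases} turns this into the following statement.

\begin{cor}\label{ratio}
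Along every sequence of networks with $N\to\infty$ and $NQ/P\to\infty$,
\[
C(N,P,Q)/\RAF(N,P,Q)\to1 .
\]
\end{cor}

\begin{remark}
If $NQ/P\le1$, every relay can decode at rate $\half\log(1+NQ)$. Coherent retransmission then meets the cutset bound, so that $C=\half\log(1+NQ)$.
\end{remark}

Keeping the combined SNR of the first hop fixed in Theorem~\ref{main} gives an exact limit.

\begin{cor}\label{limit}
For all $H,Q>0$,
\[
\lim_{N\to\infty}C(N,H/N,Q)=\max_{0<\delta\le1}\frac\delta2\log\Bigl(1+\frac{HQ}{\delta(\delta+Q)}\Bigr).
\]
\end{cor}

\begin{remark}
For $H=Q=1$ this limit is about $0.214$, whereas the cutset bound tends to $\half\log2\approx0.347$. Indeed, take Gaussian inputs, with the relay inputs independent of the source input and of pairwise correlation $N^{-1/2}$. The cut that places $\beta N$ relays with the destination then has limiting value $\half\log(1+1/\beta)$, and the cut with $\beta=1$ never exceeds $\half\log 2$.
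\end{remark}

Finally, let $E_{\min}:=\inf_{P,Q>0}(P+Q)/C(N,P,Q)$ be the minimum energy per nat, and let
\begin{equation}\label{kappa}
\kappa:=\max_{x>0}\frac{\log(1+x^2)}{2x}=0.4023\ldots
\end{equation}
The next result is the case of unit gains in Theorem~\ref{energy} of Section~\ref{discussion}.

\begin{cor}
As $N\to\infty$, $\sqrt N\,E_{\min}\to2/\kappa$. Per bit, the constant is $(2\log2)/\kappa=3.445\ldots$
\end{cor}

\section{Proof of the Converse}\label{converse}
By Fano's inequality it suffices to bound $I(X;Y)/n$ for every code that meets the power constraints. We do so through five lemmas. First, we extract from the relay mappings a linear part that depends only on an auxiliary observation of $X$ (Lemma~\ref{linear}). Second, we use Hoeffding's projection inequality to show that a sum of many independent signals, if nearly uncorrelated with the sum of the underlying Gaussian vectors, is nearly useless for estimating it (Lemma~\ref{balance}). Third, we conclude that the nonlinear parts of the relay signals carry little information about $X$ (Lemma~\ref{residual}). Fourth, we solve the optimization problem for the linear part by Lagrange duality (Lemma~\ref{dual}). Fifth, we collect the error terms (Lemma~\ref{collect}).

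We need some standard facts on Hermite expansions~\cite{NP}. A square-integrable function $h$ of $\Xi\sim\Nor(0,I)$ is an orthogonal sum of components $h_d$ of degree $d\ge0$. Their Jacobians are orthogonal as well, and for $0\le\rho\le1$,
\begin{equation}\label{hermite}
\E h_d\bigl(\rho w+\sqrt{1-\rho^2}\,\Xi\bigr)=\rho^dh_d(w),\qquad
\|\nabla h_d\|^2=d\|h_d\|^2,\qquad
\nabla h_d(w)\,w-\Delta h_d(w)=d\,h_d(w).
\end{equation}
The first identity explains why linear functions attain the conditional maximal correlation in~\cite{AWKJ}. The following lemma quantifies how little the higher degrees contribute.

\begin{lem}\label{linear}
Let $X$ take finitely many values, let $\Xi\sim\Nor(0,I)$ be independent of $X$, and let $T=X+\Xi/\sqrt s$ with $s>1$. Given $f:\Real^n\to\Real^n$ with $v:=\|f(X+\Xi)\|^2<\infty$, define
\[
m:=\E\bigl(f(X+\Xi)\mid X\bigr),\qquad D:=\E\bigl(f(X+\Xi)\,\Xi'\mid X\bigr).
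\]
There is a function $g$ with $\E(g(T)|X)=m$ and $\|g(T)-m\|^2\le v/s$. If $s\ge4$, there are also a matrix $A$ and a vector $c$, both functions of $T$, with
\[
\|A\|^2\le v,\qquad \|A-D\|^2\le 2v/s,\qquad \|c+AX-m\|^2\le v/s^2 .
\]
\end{lem}

\begin{IEEEproof}
Let $g(u):=\E f(u+\sqrt{1-1/s}\,\Xi)$, which is finite and smooth on $\Real^n$. Set
\[
A:=\nabla g(T),\qquad c:=g(T)-AT+\Delta g(T)/s .
\]
Condition on $X=x$ and expand $f(x+\cdot)=\sum_dh_d$, so that $h_0=m$ and $\nabla h_1=D$. By~\eqref{hermite},
\[
g(T)=\sum_{d\ge0}s^{-d/2}h_d(\Xi),\qquad
A=\sum_{d\ge1}s^{(1-d)/2}\nabla h_d(\Xi),\qquad
c+Ax=\sum_{d\ge0}(1-d)s^{-d/2}h_d(\Xi).
\]
For $d\ge2$ and $s\ge4$ we have $ds^{1-d}\le2/s$ and $(d-1)^2s^{-d}\le s^{-2}$. The claims follow from orthogonality after averaging over $x$.
\end{IEEEproof}

\medskip
For independent senders $\xi_1,\ldots,\xi_L$ and one channel output $O$, the dependence balance condition of \cite{HW,KG,AWKJ} can be written as $\sum_kI(\xi_k;O)\le I(\xi_1,\ldots,\xi_L;O)$. Let $\Psi$ be a square-integrable function of the senders with mean zero, and let $O$ be an observation of $\Psi$ in Gaussian noise. As the SNR vanishes, the condition becomes
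\begin{equation}\label{db}
\sum_{k=1}^L\|\E(\Psi|\xi_k)\|^2\le\|\Psi\|^2 .
\end{equation}
In this form it is Hoeffding's projection inequality~\cite{Hoeffding}: $\Pi\Psi:=\sum_k\E(\Psi|\xi_k)$ is the orthogonal projection of $\Psi$ onto sums of functions of single senders. The slack in~\eqref{db} is therefore the squared distance from $\Psi$ to such sums.

Let $L\ge2$ be an integer and let $N$ be a multiple of $L^L$. For $\ell=0,\ldots,L$, divide $\{1,\ldots,N\}$ into consecutive sets of size $L^\ell$, called the \emph{groups of level $\ell$}.

\begin{lem}\label{balance}
Let $(V_j,F_j)$, $j=1,\ldots,N$, be independent pairs of square-integrable vectors in $\Real^n$ with $V_j\sim\Nor(0,I)$. Let $O_j=F_j+W_j$, where the $W_j$ are i.i.d.\ $\Nor(0,\sigma^2I)$ and independent of the pairs. Define
\[
\Ec:=\frac1{\sigma^2}\sum_{j=1}^N\|F_j-\E F_j\|^2,\qquad
\gamma:=\frac1{L\sigma^2}\sum_{S\text{ of level }1}|\E(F_SV_S')|^2 .
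\]
Then
\[
\sum_{S\text{ of level }L}\|\E(V_S|O_S)\|^2\le2\sqrt{\gamma\Ec}+\frac{8\Ec}{\sqrt L}.
\]
\end{lem}

\begin{IEEEproof}
We may assume that $\E F_j=0$. If $V\sim\Nor(0,aI)$, and $W\sim\Nor(0,\nu I)$ is independent of $(V,F)$, then
\begin{equation}\label{weak}
\|\E(V|F+W)\|^2\le2aI(V;F+W)\le a\|F\|^2/\nu .
\end{equation}
The first inequality holds because a distribution with mean $u$ has relative entropy at least $|u|^2/(2a)$ from $\Nor(0,aI)$. The second follows from the capacity of the Gaussian channel.

Let $\phi_S:=\E(V_S|O_S)$ and $\Ec_S:=\|F_S\|^2/\sigma^2$. The $\Ec_S$ sum to $\Ec$ on each level, and $\|\phi_S\|^2\le\Ec_S$ by~\eqref{weak}. A group $S$ of level $\ell\ge1$ is the union of groups $S_1,\ldots,S_L$ of level $\ell-1$. By independence, $\phi_S=\E(\sum_k\phi_{S_k}|O_S)$, and hence
\[
\theta_S:=\Bigl\|\phi_S-\sum_k\phi_{S_k}\Bigr\|^2=\sum_k\|\phi_{S_k}\|^2-\|\phi_S\|^2 .
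\]
Thus $\sum_S\|\phi_S\|^2$ is nonincreasing in the level and starts at a value of at most $\Ec$. Some level $\ell\in\{1,\ldots,L\}$ therefore has $\sum_S\theta_S\le\Ec/L$, and it suffices to prove the bound at that level.

Fix a group $S$ of that level, and write $\phi=\phi_S$ and $\nu=\sigma^2\#S$. The slack in~\eqref{db} for $\phi$ and the senders $(F_{S_k},W_{S_k})$ is at most $\theta_S$. Appendix~\ref{appadd} shows that, with the deterministic matrix $B:=\E(\phi W_S')/\nu$,
\begin{equation}\label{structure}
\phi=\sum_k\E(\phi|F_{S_k})+BW_S+e,\qquad \|e\|^2\le2\theta_S .
\end{equation}
Since $BW_S$ is an orthogonal projection of $\phi$, we have $\nu|B|^2\le\|\phi\|^2$ and $\|\phi-BW_S\|\le\|\phi\|$.

We first discard the large singular values of $B$. At most $\sigma^2|B|^2/2\le\|\phi\|^2/(2\#S)$ of them exceed $\sqrt2/\sigma$. Let $\Lambda$ project onto the orthogonal complement of their left singular vectors. Then $\|(I-\Lambda)\phi\|^2\le\|(I-\Lambda)V_S\|^2\le\|\phi\|^2/2$. With $\psi:=\Lambda(\phi-BO_S)$, this gives
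\begin{equation}\label{split}
\half\|\phi\|^2\le\|\Lambda\phi\|^2=\E(V_S'\Lambda BO_S)+\E(V_S'\psi).
\end{equation}
The first term is at most $|B|\,|\E(F_SV_S')|\le\sqrt{\gamma_S\Ec_S}$, where $\gamma_S:=|\E(F_SV_S')|^2/\nu$.

For the second term, let $\psi_k:=\E(\psi|F_{S_k})=\Lambda(\E(\phi|F_{S_k})-BF_{S_k})$. By~\eqref{structure}, $\psi=\sum_k\psi_k+\Lambda e$. By~\eqref{db},
\[
\Bigl(\sum_k\|\psi_k\|^2\Bigr)^{1/2}\le\|\psi\|\le\|\phi-BW_S\|+\|\Lambda BF_S\|\le(1+\sqrt2)\sqrt{\Ec_S}.
\]
Now $\psi_k+\Lambda e=\psi-\sum_{i\ne k}\psi_i$ is a function of $F_{S_k}+W_S$ and $(F_{S_i}:i\ne k)$, and the latter is independent of $(V_{S_k},F_{S_k}+W_S)$. In other words, it sees the subgroup $S_k$ only through the noise of the whole group. By~\eqref{weak} with $a/\nu=1/(L\sigma^2)$,
\[
\E(V_{S_k}'\psi)=\E\bigl(V_{S_k}'(\psi_k+\Lambda e)\bigr)\le\sqrt{\Ec_{S_k}/L}\,\bigl(\|\psi_k\|+\|e\|\bigr).
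\]
Summing over $k$ with the Cauchy--Schwarz inequality and substituting in~\eqref{split}, we obtain
\[
\half\|\phi_S\|^2\le\sqrt{\gamma_S\Ec_S}+(1+\sqrt2)\frac{\Ec_S}{\sqrt L}+\sqrt{2\theta_S\Ec_S}.
\]
The matrix $\E(F_SV_S')$ is the sum of the corresponding matrices of the $\#S/L$ groups of level $1$ in $S$, so $\sum_S\gamma_S\le\gamma$. Summing over $S$ and using the Cauchy--Schwarz inequality again gives the claim, because $1+2\sqrt2<4$.
\end{IEEEproof}

\medskip
We return to the code. Fix $\eta\in(0,1/2]$ and let
\begin{equation}\label{param}
L:=\lceil1600\eta^{-6}\rceil,\qquad M:=L^L,\qquad s\ge4M .
\end{equation}
Assume for now that $M$ divides $N$. Let $T_1$ and $T_2$ be two auxiliary outputs, each equal to $X$ plus fresh $\Nor(0,I/s)$ noise. Apply Lemma~\ref{linear} to $T_1$ and the average mapping $f=\frac1N\sum_jf_j$, for which $v\le nQ/N$. With $D_j:=\E(X_jZ_j'|X)$ and $D:=\frac1N\sum_jD_j$, we get a matrix $A=A(T_1)$ such that
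\begin{equation}\label{Abounds}
\|A\|^2\le\frac{nQ}N,\qquad\|A-D\|^2\le\frac{2nQ}{Ns}.
\end{equation}
Split the noise at the destination into independent parts, $Z=W_0+W_1+\cdots+W_N$, where $W_0\sim\Nor(0,(1-\eta)I)$ and the others are $\Nor(0,\sigma^2I)$ with $\sigma^2=\eta/N$. Define
\[
F_j:=X_j-AY_j,\qquad O_j:=F_j+W_j,\qquad O:=\sum_{j=1}^NO_j,\qquad \YL:=A\sum_{j=1}^NY_j+W_0 .
\]
Then $Y=\YL+O$, and given $T_1$ the vector $\YL$ is the output of a network with linear relays.

\begin{lem}\label{residual}
$I(X;O\,|\,\YL,T_1,T_2)\le2\eta^2nNQ/s+2\eta nQ$.
\end{lem}

\begin{IEEEproof}
The matrices $D_j-D$ sum to zero, so under a uniformly random numbering of the relays two of them have a nonpositive expected inner product. Moreover, $\|D_j\|^2\le v_j$ by Bessel's inequality. We can therefore number the relays so that
\begin{equation}\label{number}
\sum_{S\text{ of level }1}\Bigl\|\sum_{j\in S}(D_j-D)\Bigr\|^2\le\sum_j\|D_j-D\|^2\le nQ .
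\end{equation}
Let $Z_j^*$ be fresh i.i.d.\ $\Nor(0,I)$ vectors. For $t\in[0,1)$ define
\[
U_j^t:=\sqrt t\,Z_j+\sqrt{1-t}\,Z_j^*,\qquad V_j^t:=\sqrt{1-t}\,Z_j-\sqrt t\,Z_j^* .
\]
These are independent $\Nor(0,I)$ vectors with $Z_j=\sqrt t\,U_j^t+\sqrt{1-t}\,V_j^t$. Given $G^t:=(X,T_1,U_1^t,\ldots,U_N^t)$, the pairs $(V_j^t,F_j)$ satisfy the hypotheses of Lemma~\ref{balance}. We bound the expectations of the resulting $\Ec$ and $\gamma$.

Since $AX$ is a function of $G^t$, \eqref{Abounds} gives $\sigma^2\E\Ec\le\sum_j\|X_j-AZ_j\|^2\le4nQ$. Next,
\[
\E\bigl(F_j(V_j^t)'\mid G^t\bigr)=D_j^t-\sqrt{1-t}\,A,\qquad D_j^t:=\E\bigl(X_j(V_j^t)'\mid X,U_j^t\bigr).
\]
Given $(X,T_1)$, the matrices $D_j^t$ are independent with means $\sqrt{1-t}\,D_j$, and $\|D_j^t\|^2\le v_j$. Hence, with $S$ ranging over the groups of level $1$,
\begin{align*}
L\sigma^2\E\gamma&\le nQ+\sum_S\Bigl\|\sum_{j\in S}(D_j-A)\Bigr\|^2\\
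&=nQ+\sum_S\Bigl\|\sum_{j\in S}(D_j-D)\Bigr\|^2+NL\|D-A\|^2\le4nQ,
\end{align*}
by \eqref{Abounds}, \eqref{number}, and $s\ge L$. From here on $S$ ranges over the groups of level $L$, which have size $M$. Lemma~\ref{balance}, the Cauchy--Schwarz inequality, and~\eqref{param} yield, for every $t$,
\begin{equation}\label{key}
\sum_S\|\E(V_S^t\mid O_S,G^t)\|^2\le\frac{40nQ}{\sigma^2\sqrt L}\le\eta^2nNQ .
\end{equation}

We convert~\eqref{key} into mutual information. For any input, the derivative of the mutual information across a Gaussian channel with respect to the SNR is half the minimum mean squared error~\cite{GSV}. Apply this to the channel from $Z_S/\sqrt M$ to $U_S^t/\sqrt M$, whose SNR is $t/(1-t)$, with and without the side information $(O_S,X,T_1)$. Subtracting the two identities gives
\begin{equation}\label{immse}
I(U_S^\tau;O_S\mid X,T_1)=\int_0^\tau\frac{\|\E(V_S^t\mid U_S^t,O_S,X,T_1)\|^2}{2(1-t)\,\#S}\,dt,\qquad 0\le\tau<1 .
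\end{equation}
Conditioning on more variables can only increase the numerator. Thus, by~\eqref{key},
\begin{equation}\label{groups}
\sum_SI(U_S^\tau;O_S\mid X,T_1)\le\frac{\eta^2nNQ}{2M}\log\frac1{1-\tau}.
\end{equation}
Identity~\eqref{immse} also holds for the set of all relays. There we condition on $G^t$ and all the $O_S$. The groups are independent given $G^t$, so the numerator is at most the left side of~\eqref{key}. With $U^\tau:=\sum_jU_j^\tau$ we obtain
\begin{equation}\label{all}
I(U^\tau;O\mid X,T_1)\le\frac{\eta^2nQ}2\log\frac1{1-\tau}.
\end{equation}

Since $T_2$ is independent of everything else given $X$, the chain rule gives
\begin{equation}\label{two}
I(X;O\mid\YL,T_1,T_2)\le I(X;O\mid T_1,T_2)+I(\YL;O\mid X,T_1).
\end{equation}
For the first term take $\tau=2M/s\le1/2$. Appendix~\ref{apprhc} shows that
\begin{equation}\label{rhc}
I(X;O_S\mid T_1,T_2)\le I(U_S^\tau;O_S\mid X,T_1).
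\end{equation}
The $O_S$ are independent given $(X,T_1,T_2)$ and determine $O$. So by~\eqref{groups} and $\log\frac1{1-\tau}\le2\tau$,
\[
I(X;O\mid T_1,T_2)\le\sum_SI(X;O_S\mid T_1,T_2)\le2\eta^2nNQ/s .
\]
For the second term take $\tau=1-\eta$ and $V^\tau:=\sum_jV_j^\tau$. Given $(X,T_1,U^\tau)$, the vector $\YL$ is a constant plus $\sqrt\eta\,AV^\tau+W_0$, and $W_0$ is independent of $(V^\tau,O)$. By \eqref{Abounds} and~\eqref{all},
\begin{align*}
I(\YL;O\mid X,T_1)&\le I(U^\tau;O\mid X,T_1)+I(\YL;V^\tau\mid X,T_1,U^\tau)\\
&\le\frac{\eta^2nQ}2\log\frac1\eta+\frac{\eta N\|A\|^2}{2(1-\eta)}\le2\eta nQ .
\end{align*}
Substituting both bounds in~\eqref{two} proves the lemma.
\end{IEEEproof}

\medskip

\begin{lem}\label{dual}
Let $H,Q>0$. If $x$ and $y$ are nonnegative random variables with $\E x\le H$ and $\E y\le Q$, then $\E r(x,y)\le R^*(H,Q)$.
\end{lem}

\begin{IEEEproof}
Let $\bar r(H,Q)$ be the supremum of $\E r(x,y)$ under these constraints. It is concave, because distributions can be mixed. It is attained, because the feasible distributions form a weakly compact set, on which $r\le\half\log(1+x)$ is uniformly integrable. An optimal distribution puts positive mass on $\{x>0,y>0\}$, so scaling up $x$ or $y$ strictly increases the objective. Hence both constraints are active, and a supergradient $(\lambda,\mu)$ of $\bar r$ at $(H,Q)$ has $\lambda,\mu>0$. For all $x,y\ge0$,
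\[
r(x,y)-\lambda x-\mu y\le\bar r(H,Q)-\lambda H-\mu Q,
\]
with equality in expectation under the optimal distribution. That distribution is therefore supported on the maximizers of the Lagrangian on the left. By Appendix~\ref{appdual}, there is at most one maximizer other than the origin. If it has probability $\delta$, it must equal $(H/\delta,Q/\delta)$, and so $\bar r(H,Q)\le R^*(H,Q)$.
\end{IEEEproof}

\medskip

\begin{lem}\label{collect}
For every $\eta\in(0,1/2]$, with $M$ as in~\eqref{param}, and for all $N$, $P$, and $Q$,
\[
C(N,P,Q)\le\frac{R^*(H,Q)}{1-\eta}+3\eta\sqrt{HQ}+4\eta Q+6MP .
\]
\end{lem}

\begin{IEEEproof}
Suppose first that $M$ divides $N$. Since $Y=\YL+O$, and $T_2$ is independent of $\YL$ given $(X,T_1)$,
\begin{equation}\label{three}
I(X;Y)\le I(X;T_1,T_2)+I(X;\YL\mid T_1)+I(X;O\mid\YL,T_1,T_2).
\end{equation}
The first term is at most $snP$. For the second, condition on $T_1$. Let $\alpha_1,\ldots,\alpha_n$ be the singular values of $A$, and let $p_i$ be the conditional second moment of $X$ along the $i$th right singular vector. In these coordinates, $\YL$ is the output of parallel Gaussian channels with gains $N\alpha_i$ and noise variances $N\alpha_i^2+1-\eta$. By~\eqref{Abounds} and Lemma~\ref{dual},
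\[
I(X;\YL\mid T_1)\le\E\sum_{i=1}^nr\Bigl(Np_i,\frac{N\alpha_i^2}{1-\eta}\Bigr)\le nR^*\Bigl(H,\frac Q{1-\eta}\Bigr)\le\frac{nR^*(H,Q)}{1-\eta}.
\]
The last step holds because multiplying either argument of $r$ by $a\ge1$ multiplies $r$ by at most $a$. Now bound the third term in~\eqref{three} by Lemma~\ref{residual}, and choose $s=4M+\eta\sqrt{NQ/P}$. This gives
\[
C(N,P,Q)\le\frac{R^*(H,Q)}{1-\eta}+3\eta\sqrt{HQ}+2\eta Q+4MP .
\]
For general $N$, add fewer than $M$ relays, which cannot reduce the capacity. This raises $H$ by at most $MP$. It therefore raises $\sqrt{HQ}$ by at most $(MP+Q)/2$ and, by the scaling property and $R^*\le H/2$, raises $R^*$ by at most $MP/2$. The stated bound follows.
\end{IEEEproof}

\medskip
Appendix~\ref{appcases} shows that for each $\epsilon$, either an elementary bound already gives the converse, or $\sqrt{HQ}$ and $Q$ are at most a constant multiple of $R^*(H,Q)$. In the second case Lemma~\ref{collect} gives the converse when $\eta$ is small enough.

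\section{Achievability via Bursty Amplify-and-Forward}\label{achiev}
The scheme is due to Schein~\cite{Schein} and was analyzed for $N$ relays in~\cite{ND}. We recall it to compare its rate with $R^*$.

\emph{Encoding}: The source is silent except during a fraction $\delta$ of the block, in which it uses a Gaussian codebook of power $P/\delta$.

\emph{Relaying}: Each relay retransmits the symbols received in that part of the block, one time unit later, multiplied by $\alpha:=\sqrt{Q/(N(\delta+P))}$. Its average power is at most $\delta\alpha^2(1+P/\delta)=Q/N$.

\emph{Decoding}: The destination sees a point-to-point Gaussian channel with SNR
\[
\frac{N^2\alpha^2P/\delta}{1+N\alpha^2}=\frac{NPQ}{\delta(\delta+P+Q)}.
\]
Hence every rate below~\eqref{raf} is achievable. Since $\delta+P+Q\le(\delta+Q)(1+P/\delta)$, the rate for a given $\delta$ is at least
\[
\delta\,r\Bigl(\frac H\delta,\frac Q\delta\Bigr)-\frac\delta2\log\Bigl(1+\frac P\delta\Bigr)\ge\delta\,r\Bigl(\frac H\delta,\frac Q\delta\Bigr)-\frac P2 .
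\]
Maximizing over $\delta$ gives the first two inequalities of Theorem~\ref{main}.

\section{Discussion}\label{discussion}
The proof of Theorem~\ref{main} uses symmetry to replace the linear parts of all relays by one matrix. We first show that the energy per bit can be found without symmetry, and then state the limits of our results.

\subsection{Unequal Channel Gains}
Let $Y_j=\sqrt{a_j}X+Z_j$ and $Y=\sum_j\sqrt{b_j}X_j+Z$ with $a_j,b_j>0$. Define $E_{\min}$ as before, and let
\[
\Gamma:=\sum_{j=1}^Na_jb_j,\qquad\zeta:=\max_j\frac{\max\{a_j,b_j\}}{\sqrt\Gamma}.
\]
For gains in a fixed interval away from zero, $\zeta$ is of order $N^{-1/2}$.

\begin{thm}\label{energy}
As $\zeta\to0$, uniformly over $N$ and the gains,
\[
E_{\min}=\frac2{\kappa\sqrt\Gamma}\bigl(1+O(\zeta^{1/4})\bigr).
\]
\end{thm}

\begin{IEEEproof}
Assume $\eta:=\zeta^{1/4}\le1/2$. Let $s:=\eta\sqrt\Gamma$, so that $s/a_j\ge8$, and let $T$ be $X$ plus fresh $\Nor(0,I/s)$ noise. Apply Lemma~\ref{linear} to $f_j$ with $(\sqrt{a_j}X,\sqrt{a_j}T,s/a_j)$ in place of $(X,T,s)$, obtaining $m_j$, $A_j$, and $c_j$. Then $Y=\sum_j\sqrt{b_j}c_j+AX+F+Z$, where
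\[
A:=\sum_j\sqrt{a_jb_j}A_j,\qquad
F:=\sum_j\sqrt{b_j}(X_j-m_j)+\sum_j\sqrt{b_j}\bigl(m_j-c_j-\sqrt{a_j}A_jX\bigr).
\]
The vectors $X_j-m_j$ are independent with mean zero given $(X,T)$. By the triangle and Cauchy--Schwarz inequalities, $\|A\|^2\le\Gamma nQ$ and
\[
\|F\|^2\le nQ\Bigl(\max_jb_j+\frac1{s^2}\sum_ja_j^2b_j\Bigr)\le\zeta(1+\eta^{-2})\sqrt\Gamma\,nQ\le2\eta^2\sqrt\Gamma\,nQ .
\]
Split $Z=W_0+W_1$ into independent parts of variances $1-\eta$ and $\eta$. Giving $T$, $AX+W_0$, and $F+W_1$ to the destination shows that
\[
I(X;Y)\le\frac{snP}2+I(X;AX+W_0\mid T)+\frac{\|F\|^2}{2\eta}.
\]
With $\alpha_i$ and $p_i$ as in the proof of Lemma~\ref{collect}, \eqref{kappa} bounds the middle term by
\[
\E\sum_i\frac12\log\Bigl(1+\frac{\alpha_i^2p_i}{1-\eta}\Bigr)\le\kappa\E\sum_i\sqrt{\frac{\alpha_i^2p_i}{1-\eta}}\le\kappa n\sqrt{\frac{\Gamma PQ}{1-\eta}} .
\]
Hence the capacity is at most $\sqrt\Gamma\,(P+Q)\bigl(\kappa/(2\sqrt{1-\eta})+\eta\bigr)$.

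For the other direction, let $x$ attain~\eqref{kappa}, set $P=Q=x/\sqrt\Gamma$, and let relay $j$ amplify by $\sqrt{Qa_jb_j/(\Gamma(1+\zeta x))}$. The relays use total power at most $Q$, and the end-to-end SNR is at least $x^2/(1+2\zeta x)$. The rate is thus at least $\kappa x/(1+2\zeta x)$, at total power at most $2x/\sqrt\Gamma$.
\end{IEEEproof}

\subsection{Remaining Cases}
For large symmetric networks, our results leave open the window in which $NQ/P$ exceeds one but stays bounded. There a single relay can decode a nonvanishing fraction of the message, and the term $K(\epsilon)P$ matters. We have not determined the capacity for fixed $N$, nor, apart from Theorem~\ref{energy}, for unequal gains. The constant $K(\epsilon)$ produced by the proof is very large, because Lemma~\ref{balance} uses groups of size $L^L$. Theorem~\ref{main} therefore identifies the limit but does not improve the numerical bounds of~\cite{ND} for moderate $N$.

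\appendices

\section{Near Equality in the Projection Inequality}\label{appadd}
We prove~\eqref{structure}. Let $\Pi$ be the projection in~\eqref{db} for the senders $\xi_k=(F_{S_k},W_{S_k})$. Since $\sum_k\phi_{S_k}$ lies in its range, $\|\phi-\Pi\phi\|^2\le\theta_S$.

For fixed $F_S$, expand $\phi$ into Hermite components in $W_S$. The component of degree $0$ is $\bar\phi:=\E(\phi|F_S)$, and the component of degree $1$ is $\tilde BW_S$, where $\tilde B$ is a function of $F_S$ with mean $B$. Thus
\[
\phi=\bar\phi+BW_S+\chi,\qquad\chi=\sum_{d\ge1}\chi_d,\qquad\chi_1=(\tilde B-B)W_S,
\]
where $\chi_d$ has degree $d$. The correlation coefficient between $W_{S_k}$ and $W_S$ is $L^{-1/2}$ in each coordinate. By~\eqref{hermite} and Jensen's inequality, $\E(\chi_d|\xi_k)$ has degree $d$ in $W_{S_k}$ and squared norm at most $L^{-d}\|\chi_d\|^2$. So $\|\Pi\chi_d\|^2\le\|\chi_d\|^2/L$ for $d\ge2$. For $d=1$, applying~\eqref{db} to $\tilde B-B$ gives
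\[
\|\Pi\chi_1\|^2=\frac\nu L\sum_k\|\E(\tilde B-B\mid F_{S_k})\|^2\le\frac\nu L\|\tilde B-B\|^2=\frac{\|\chi_1\|^2}L .
\]
Different degrees remain orthogonal, so $\|\Pi\chi\|^2\le\|\chi\|^2/L$ and $\|\chi\|^2\le2\|\chi-\Pi\chi\|^2$.

The projection $\Pi$ fixes $BW_S$, and $\Pi\bar\phi=\sum_k\E(\phi|F_{S_k})$. Both $\chi$ and $\Pi\chi$ have mean zero given $(F_{S_1},\ldots,F_{S_L})$, so both are orthogonal to $\bar\phi-\Pi\bar\phi$. Hence $e=\bar\phi-\Pi\bar\phi+\chi$ satisfies
\[
\|e\|^2\le\|\bar\phi-\Pi\bar\phi\|^2+2\|\chi-\Pi\chi\|^2\le2\|\phi-\Pi\phi\|^2\le2\theta_S .
\]

\section{Proof of Inequality~\eqref{rhc}}\label{apprhc}
Let $\Xi$ and $\Xi^*$ be independent $\Nor(0,I)$ vectors. Borell's reverse hypercontractive inequality~\cite{Borell}, with exponents $1/2$ and $0$ and correlation $1/\sqrt2$, states that for positive measurable $h$,
\[
\E\log\E\Bigl(h\Bigl(\frac{\Xi+\Xi^*}{\sqrt2}\Bigr)\Bigm|\Xi\Bigr)\ge2\log\E\sqrt{h(\Xi)} .
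\]
If $\E h(\Xi)=1$, Jensen's inequality under the density $h$ shows that the right side is at least $-\E(h(\Xi)\log h(\Xi))$.

Condition on $T_1$ throughout, which fixes $A$. For $j\in S$,
\[
Y_j=\tilde X+\sqrt\tau\,(U_j^\tau-U_S^\tau/M)+\sqrt{1-\tau}\,V_j^\tau,\qquad\tilde X:=X+\sqrt\tau\,U_S^\tau/M .
\]
The differences $(Y_j-\tilde X:j\in S)$ are independent of $(X,U_S^\tau)$. Hence $X\to\tilde X\to O_S$ is a Markov chain, and $O_S$ has a bounded positive density $p(o|\tilde x)$ given $\tilde X$. Also $\tilde X-X\sim\Nor(0,2I/s)$, because $\tau=2M/s$. Define the densities
\[
p_1(o|x):=\E p\bigl(o\mid x+\sqrt{2/s}\,\Xi\bigr),\qquad q(o|u):=\E p\bigl(o\mid u+\Xi^*/\sqrt s\bigr).
\]
The first is the density of $O_S$ given $(X,T_2)$. By the nonnegativity of relative entropy,
\[
I(X;O_S|T_2)\le\E\log\frac{p_1(O_S|X)}{q(O_S|T_2)} .
\]
Given $X=x$ and $O_S=o$, we have $T_2=x+\Xi/\sqrt s$ with $\Xi\sim\Nor(0,I)$. Let $h(w):=p(o|x+\sqrt{2/s}\,w)/p_1(o|x)$. Then $q(o|T_2)/p_1(o|x)$ is the inner expectation in Borell's inequality. The conditional expectation of the logarithm above is therefore at most $\E(h(\Xi)\log h(\Xi))$. Finally, $h$ is the density of the posterior of $U_S^\tau/\sqrt M$ with respect to its prior. Averaging over $(x,o)$ turns the last bound into $I(U_S^\tau;O_S|X)$, and averaging over $T_1$ gives~\eqref{rhc}.

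\section{Maximizers of the Lagrangian}\label{appdual}
Let $\lambda,\mu>0$ and substitute $u=y/(1+y)\in[0,1)$. For fixed $u$, the function $\half\log(1+xu)-\lambda x-\mu u/(1-u)$ has a unique maximizer in $x\ge0$. If $u\le2\lambda$, this maximizer is $x=0$, and the best such point is the origin. If $2\lambda<u<1$, it is $x=1/(2\lambda)-1/u$, and the maximum has derivative
\[
\frac{u-2\lambda}{2u^2}-\frac\mu{(1-u)^2}
\]
in $u$. This has the sign of $(u-2\lambda)(1-u)^2/u^2-2\mu$. The logarithmic derivative of $(u-2\lambda)(1-u)^2/u^2$ has the sign of $4\lambda-u-u^2$, so that function first strictly increases and then strictly decreases. The displayed derivative thus changes from positive to negative at most once, and there is at most one local maximum with $u>2\lambda$.

\section{Completion of the Proofs of Theorem~\ref{main} and Corollary~\ref{ratio}}\label{appcases}
The cuts around the source and the destination give
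\begin{equation}\label{cuts}
C\le\half\log(1+H),\qquad C\le\half\log(1+NQ).
\end{equation}
We also have $C\le\half\log(2(1+Q+HQ))$. For $P\ge1$ this follows from~\eqref{cuts}. For $P<1$, apply the first part of Lemma~\ref{linear} to $\frac1N\sum_jf_j$ and an auxiliary output $T$ with $s=1/P$. Then $I(X;T)\le\frac n2\log2$ and $\|\sum_jX_j-Ng(T)\|^2\le n(Q+HQ)$, so that $I(X;Y|T)\le\frac n2\log(1+Q+HQ)$. Using this bound for $Q\le1$ and~\eqref{cuts} for $Q>1$, we obtain
\begin{equation}\label{onebit}
C\le r(H,Q)+\log2 .
\end{equation}

It suffices to prove the converse with $(1+\epsilon)^2$ in place of $1+\epsilon$. There are four cases.
\begin{enumerate}
\item If $r(H,Q)\ge1/\epsilon$, then $C\le(1+\epsilon)R^*$ by~\eqref{onebit}.
\item If $Q\ge1/\epsilon$, then $R^*\ge\half\log(1+H/(1+\epsilon))\ge C/(1+\epsilon)$ by~\eqref{cuts}.
\item If $Q<1/\epsilon$ and $H\le\epsilon^2Q$, take $\delta=\epsilon Q$ and $z=H/(\delta(1+\epsilon))\le\epsilon$. Then
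\[
R^*\ge\frac\delta2\log(1+z)\ge\frac H{2(1+\epsilon)^2}\ge\frac C{(1+\epsilon)^2}.
\]
\item Otherwise $Q<\min\{1,\sqrt{HQ}\}/\epsilon$ and $HQ<c_0^2:=(1+1/\epsilon)e^{2/\epsilon}$. Taking $\delta=\min\{1,\sqrt{HQ}\}$ gives
\[
R^*\ge\frac{\sqrt{HQ}}{2c_0}\log\Bigl(1+\frac\epsilon{1+\epsilon}\Bigr).
\]
So $3\sqrt{HQ}+4Q\le c_1R^*$, where $c_1$ depends only on $\epsilon$. Choose $\eta\in(0,1/2]$ with $(1-\eta)^{-1}+c_1\eta\le1+\epsilon$. Lemma~\ref{collect} then gives the claim with $K=6M$.
\end{enumerate}

For Corollary~\ref{ratio}, let $\omega:=\min\{N,NQ/P\}$, which tends to infinity. If $P\le1$, the choice $\delta=P$ gives $R^*\ge(P/2)\log(1+\omega/2)$. Then $P/R^*\to0$, and Theorem~\ref{main} gives the result. If $P>1$, the choice $\delta=1$ gives $\RAF\ge\half\log(1+N\min\{P,Q\}/3)$. This tends to infinity, and by~\eqref{cuts} it is within $\half\log3$ of $C$.

\end{document}
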